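\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15.2cm,textheight=23.2cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\spr}{\mathsf r}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Measure data problems without symmetry]
{Critical Solutions and Multiplicity for Semilinear Equations\\
Driven by Non-symmetric Stable Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

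\begin{abstract}
We consider the Dirichlet problem for $-Lu=u^p+k\mu$, where $L$ is a strictly $2s$-stable operator, $\mu$ is a bounded positive measure and $1<p<d/(d-2s)$. For symmetric $L$, Dunst and Klimsiak obtained a solution at the solvability threshold $k_\mu$ and two solutions below it. We first obtain, without symmetry, a solution at $k_\mu$ and two solutions just below $k_\mu$. This holds for every $L$ in $C^1$ domains, and in every bounded open set if the L\'evy measure has full support. We then show that some hypothesis is needed: for all $d\ge2$ and $s\in(0,1)$ there are examples in convex domains with exactly one solution for every $k<k_\mu$ and none at $k_\mu$. Finally, for $d\ge2$ and $s\le1/2$, multiplicity on the whole of $(0,k_\mu)$ holds for all fully supported L\'evy measures and all Lipschitz domains if and only if $p\le1+2s/d$.
\end{abstract}

\maketitle

\section{Introduction}

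A subcritical superlinear equation with a measure source is expected to have two positive solutions when the source is small, one when it has critical size, and none when it is larger. For general stable generators this picture is known in the symmetric case, where variational methods apply. We examine how much of it survives without symmetry.

Let $D\subset\R^d$ be bounded and open, $s\in(0,1)$, $2s<d$ and $1<p<d_s:=d/(d-2s)$. Given $k>0$ and a non-zero bounded positive measure $\mu$ on $D$, consider
\begin{equation}\label{P}
\begin{cases}
-Lu=u^p+k\mu&\text{in }D,\\
u=0&\text{in }\R^d\setminus D.
\end{cases}
\end{equation}
Our standing assumptions are those of Dunst and Klimsiak \cite{DK}. The operator $L$ generates a strictly $2s$-stable process $X$ with L\'evy measure $\nu=r^{-1-2s}dr\,\lambda(d\theta)$ in polar coordinates, and
\[
\inf_{|e|=1}\int_{\mathbb S^{d-1}}|e\cdot\theta|^{2s}\,\lambda(d\theta)>0.
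\]
If $s<1/2$, then $\lambda$ is not carried by a closed hemisphere. The Green function $G_D$ is strictly positive; this is automatic if $D$ is convex or $\supp\nu=\R^d$ \cite[Appendix C]{DK}. We write $R\sigma(x)=\int_DG_D(x,y)\,\sigma(dy)$. A \emph{solution} of \eqref{P} is a non-negative $u\in L^p(D)$, extended by zero, such that $u=Ru^p+kR\mu$ a.e.

\subsection{Main results}

By \cite{DK} there is a threshold $k_\mu\in(0,\infty)$ such that \eqref{P} has a minimal solution $u_k$ for $k<k_\mu$, at most one solution for $k=k_\mu$, and none for $k>k_\mu$. For \emph{symmetric} $L$, two further statements are proved in \cite[Theorems 9.5 and 8.7]{DK}:
\begin{itemize}
\item[(E)] problem \eqref{P} has a solution for $k=k_\mu$;
\item[(M)] for every $k\in(0,k_\mu)$ it has a second solution $v_k>u_k$.
\end{itemize}

In the first part of the paper we replace symmetry by an integrability property of Green potentials. Theorem~\ref{th.pos} and Proposition~\ref{prop.crit} give the following, for every $\mu$.
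\begin{itemize}
\item Suppose that $D$ is $C^1$ and $L$ is arbitrary, or that $\supp\nu=\R^d$ and $D$ is arbitrary. Then (E) holds for all $p\in(1,d_s)$, and there is a second solution for all $k<k_\mu$ close to $k_\mu$. In dimension one no hypothesis is needed.
\item If $\supp\nu=\R^d$, then (M) holds for $p<1+2s/d$ in every $D$, and for $p\le1+2s/d$ in Lipschitz domains.
\item If $D$ is $C^1$, then (M) holds for $p<1+2s/(d-2s\varrho)$, where $\varrho:=\min_{|e|=1}\PP_0(e\cdot X_1>0)>0$.
\end{itemize}

It is natural to ask whether symmetry can simply be deleted from the theorems of \cite{DK}. The second part shows that it cannot. In the following examples $d\ge2$, the domain is convex and $\mu$ is the Lebesgue measure.
\begin{itemize}
\item For every $s\in(0,1)$, problem \eqref{P} can have exactly one solution for each $k<k_\mu$ and no solution for $k=k_\mu$. This happens for every $p\in(1,d_s)$ if $s\le1/2$, and for every $p$ close to $1$ if $s>1/2$ (Theorem~\ref{th.neg}).
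\item For $s\le1/2$ and every $p\in(1+2s/d,d_s)$, statement (M) can fail although $\nu(dy)\asymp|y|^{-d-2s}dy$. For $s=1/2$ the operator is $-(-\Delta)^{1/2}+b\cdot\nabla$ with a constant vector $b$ (Theorem~\ref{th.sharp}). Hence the exponent $1+2s/d$ above is optimal (Corollary~\ref{cor.sharp}).
\end{itemize}
We do not decide whether (M) holds up to $d_s$ in $C^1$ domains, nor do we determine the optimal ranges of $p$ when $s>1/2$.

\subsection{Novelty and main difficulties}

The threshold problem goes back to Lions \cite{Lions} for the Laplacian and to Chen and Quaas \cite{CQ} for the fractional Laplacian. The closest work is \cite{DK}. There (M) comes from the mountain pass theorem, and (E) from the quadratic form of the linearized operator, following Ferrero and Saccon \cite{FS}. Neither tool is available without symmetry. For second order equations with advection, generalized Hardy inequalities have served as a substitute for the quadratic form \cite{CG}.

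We argue pointwise instead. As in \cite{FS,DK}, we subtract a Picard iterate from $u_k$. We then dominate the remainder by a concave power of the principal eigenfunction of the linearized operator, so that only an $L^1$ bound for this eigenfunction is needed. The condition giving that bound is related to the global integrability of superharmonic functions \cite{Arm} and to intrinsic ultracontractivity \cite{Grz,KS}. Multiplicity follows from degree theory and a weighted estimate in the spirit of Brezis and Turner \cite{BT}.

The counterexamples are set in a thin spindle. Near one of its tips the asymmetry of $L$ acts like a large dimension in the radial problem of Joseph and Lundgren \cite{JL}. The main difficulty is that \emph{all} solutions have to be controlled, up to the boundary. For $s\le1/2$ we use the blow-up method of Gidas and Spruck \cite{GS} (see \cite{BDGQ} for a nonlocal version), and we let the operator degenerate during the blow-up. Moving planes apply to the limit operator, although in general not to the approximating ones. For $s>1/2$ we use the principal eigenvalue in a cylinder.

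\subsection{Organization of the paper}

Section~\ref{s2} lists the known facts that we use, and Section~\ref{s3} contains the basic estimates. The positive results are proved in Section~\ref{s4}. Section~\ref{s5} establishes a universal bound in thin domains, and Sections~\ref{s6} and~\ref{s7} give the counterexamples. The appendix verifies the integrability condition.

\section{Preliminaries}\label{s2}

We put $p'=p/(p-1)$ and $m=2s/(p-1)$. Since $p<d_s$,
\[
mp=m+2s=2sp'>d,\qquad p>\frac{d(p-1)}{2s}.
\]
We write $\delta(x)=\operatorname{dist}(x,D^c)$. For an open set $V$, $\tau_V$ is the exit time and $R^V_\alpha f(x)=\E_x\int_0^{\tau_V}e^{-\alpha t}f(X_t)\,dt$. Thus $R=R^D_0$. An asterisk refers to the dual process $-X$. For any L\'evy process, $R_\alpha^V$ and $R_\alpha^{*,V}$ are in duality \cite[Theorem II.5]{Ber}. A \emph{potential} is a function $R\sigma$, where $\sigma$ is a bounded positive measure on $D$. We use the following facts from \cite[Sections 2--4 and 7]{DK}.

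\begin{itemize}
\item[(P1)] $R$ is compact from the bounded measures to $L^q(D)$ for $1\le q<d_s$. It is bounded from $L^q(D)$ to $L^r(D)$ if $1\le q\le r\le\infty$ and $1/q-1/r<2s/d$. Both $R$ and $R^*$ map bounded functions to $C_b(D)$.
\item[(P2)] (Deny's theorem.) Every sequence of potentials has a subsequence that converges a.e.\ in $[0,\infty]$.
\item[(P3)] If $v=R\sigma$ is a potential and $\eta\in C_c^2(D)$, then $-\int vL^*\eta=\int\eta\,d\sigma$.
\item[(P4)] There is $k_\mu\in(0,\infty)$ such that \eqref{P} is solvable for $k<k_\mu$, has at most one solution for $k=k_\mu$, and has none for $k>k_\mu$. Whenever \eqref{P} is solvable, the iterates
\begin{equation}\label{iter}
\gamma_{0,k}=0,\qquad\gamma_{j+1,k}=R\gamma_{j,k}^p+kR\mu
\end{equation}
increase to its minimal solution $u_k$.
\end{itemize}
By (P1), the iterates belong to $L^p(D)$ for every $k$. They increase with $k$.

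\section{Linearized operator and a priori estimates}\label{s3}

For $0\le V\in L^{p'}(D)$ let $T_Vf=R(Vf)$, and let $\spr(V)$ be the spectral radius of $T_V$ on $L^p(D)$.

\begin{lemma}\label{lm.lin}
\begin{itemize}
\item[(a)] There is $N$ such that $\|T_{V_1}\cdots T_{V_N}f\|_\infty\le C\|f\|_p\prod_i\|V_i\|_{p'}$.
\item[(b)] If $V>0$ a.e., then $\spr(V)>0$ is an eigenvalue of $T_V$ and of its adjoint, with strictly positive eigenfunctions.
\item[(c)] If $0<\omega<\infty$ and $R(V\omega)\le\rho\,\omega$ a.e.\ in $D$, then $\spr(V)\le\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<\epsilon<2s/d-1/p'$. By H\"older's inequality and (P1), $T_V$ maps $L^q$, $q\ge p$, to $L^{q_1}$ with $1/q_1=(1/q-\epsilon)^+$. This gives (a). Since $T_V$ is compact and $G_D>0$, (b) follows from the theorems of de Pagter and Krein--Rutman \cite[Theorems 4.2.2 and 4.1.4]{MN}.

For (c), let $V_n=V\one_{\{\omega\ge1/n\}}$. If $\spr(V_n)>0$, it has a non-negative eigenfunction $\phi$, which is bounded by (a). The essential supremum $A$ of $\phi/\omega$ over $\{\omega\ge1/n\}$ is then finite and positive, and $\spr(V_n)\phi\le A\rho\,\omega$. Hence $\spr(V_n)\le\rho$. Finally, $T_{V_n}\to T_V$ in norm, and the spectral radius is continuous on compact operators.
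\end{proof}

\begin{lemma}\label{lm.deg}
\begin{itemize}
\item[(a)] If $0<k<k_\mu$, then $\spr(pu_k^{p-1})<1$.
\item[(b)] If $u$ solves \eqref{P} and $\spr(pu^{p-1})<1$, then $u=u_k$ and $k<k_\mu$.
\item[(c)] If {\rm(E)} holds, there is a solution $v_k>u_k$ for all $k<k_\mu$ close to $k_\mu$.
\item[(d)] If the set of all solutions, for all $k$, is bounded in $L^p(D)$, then {\rm(M)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\mathcal T_k(u)=R|u|^p+kR\mu$ is compact and $C^1$ on $L^p(D)$. Its fixed points are the solutions, and its derivative at $u\ge0$ is $T_{pu^{p-1}}$.

(a) Let $k<l<k_\mu$ and $v=u_l-u_k\ge0$. Convexity gives $v\ge T_{pu_k^{p-1}}v+(l-k)R\mu$. Pair this with the positive adjoint eigenfunction.

(b) We have $0\le u-u_k\le T_{pu^{p-1}}(u-u_k)$, so $u=u_k$. The implicit function theorem gives solutions for slightly larger parameters, so $k<k_\mu$.

(c), (d) Suppose that $k<k_\mu$, that $\|u_k\|_p<\rho$, and that no solution with parameter $l\ge k$ has norm $\rho$. Increasing $l$ beyond $k_\mu$ shows that $I-\mathcal T_k$ has Leray--Schauder degree zero on the ball of radius $\rho$. By (a), $u_k$ has index one. So there is another solution $v_k$, and $v_k-u_k=R(v_k^p-u_k^p)>0$. This proves (d). For (c), take $\rho=\|u_{k_\mu}\|_p+1$. Solutions of norm $\rho$ with parameters tending to $k_\mu$ would, by compactness, yield a second solution at $k_\mu$, contrary to (P4).
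\end{proof}

The next lemma is the usual test function estimate, cf.\ \cite{BP}.

\begin{lemma}\label{lm.test}
Let $u$ solve \eqref{P} with $k\ge0$, let $B=B(x,r)$ and $2B=B(x,2r)\subset D$. Then
\begin{gather}
\int_Bu^p\le Cr^{-2s}\int_{2B}u,\label{t1}\\
\int_Bu^p+k\mu(B)+\int_{D\setminus2B}u(y)\,\nu(y-B)\,dy\le Cr^{d-mp}.\label{t2}
\end{gather}
Here $C$ depends only on $d,s,p$ and on a bound for the norm of $L^*:C_b^2\to L^\infty$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(2B)$ be a standard cut-off equal to $1$ on $B$, and let $\eta=\zeta^n$ with an integer $n\ge p'$. By convexity and scaling, $-L^*\eta\le-n\zeta^{n-1}L^*\zeta\le Cr^{-2s}\eta^{1/p}$. Outside $2B$ we have $L^*\eta(y)\ge\nu(y-B)$. Hence (P3) gives
\[
\int u^p\eta+k\mu(B)+\int_{D\setminus2B}u(y)\,\nu(y-B)\,dy\le Cr^{-2s}\int u\eta^{1/p}.
\]
This implies \eqref{t1}. Young's inequality gives \eqref{t2}.
\end{proof}

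\begin{lemma}\label{lm.int}
Let $q\ge1$ and $q>d(p-1)/(2s)$. A family of solutions of \eqref{P} that is bounded in $L^q(D)$ is bounded in $L^p(D)$.
\end{lemma}

\begin{proof}
We may assume $q<p$. Choose $t\in(p,d_s)$ with $(p-1)/q<1-1/t$, and write $1/p=(1-\theta)/q+\theta/t$. Then $\theta p<1$. By (P1) and interpolation, $\|u\|_t\le C(1+\|u\|_p^p)\le C(1+\|u\|_t^{\theta p})$.
\end{proof}

The first inequality below is a version of the iterated inequalities of Grigor'yan and Verbitsky \cite{GV}.

\begin{lemma}\label{lm.conc}
Let $\phi=Rf$ be bounded and strictly positive, where $0\le f\in L^1(D)$. For $\theta\in(0,1)$ and $0\le F\in L^{p'}(D)$,
\[
\theta R[\phi^{\theta-1}f]\le\phi^\theta,\qquad(1-\theta)R[F\phi^\theta]\le2\|RF\|_\infty\,\phi^\theta.
\]
\end{lemma}

\begin{proof}
Let $c>0$, $h=c+RF$, $S=\phi^\theta h^{1-\theta}$ and $Q=\alpha R_\alpha^D$. The resolvent identity gives $Q\phi=\phi-Qf/\alpha$ and $Qh\le h-QF/\alpha$. By the inequalities of H\"older and Young, $QS\le S\,[\theta\,Q\phi/\phi+(1-\theta)\,Qh/h]$. Therefore
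\[
S\,[\theta\,Qf/\phi+(1-\theta)\,QF/h]\le\alpha(S-QS).
\]
Apply $R$ and note that $R[\alpha(S-QS)]=QS\le S$. As $\alpha\to\infty$, $Qf\to f$ and $QF\to F$ in $L^1(D)$. Fatou's lemma yields $R[S(\theta f/\phi+(1-\theta)F/h)]\le S$. For the first claim take $F=0$. For the second take $c=\|RF\|_\infty$ and use $h\le2c$.
\end{proof}

\section{Existence of the critical solution and multiplicity}\label{s4}

\begin{definition}
Let $\kappa\in[0,2s)$. We say that $(H_\kappa)$ holds if there are a compact set $K\subset D$ and a constant $C$ such that
\[
\int_Dv\,\delta^{-\kappa}\le C\int_Kv\qquad\text{for every potential }v.
\]
\end{definition}

Sufficient conditions are given in Proposition~\ref{prop.crit}.

\begin{theorem}\label{th.pos}
Assume $(H_\kappa)$. Let $1<p<d_s$ and let $\mu\neq0$ be a bounded positive measure on $D$. Then:
\begin{itemize}
\item[(i)] problem \eqref{P} has exactly one solution for $k=k_\mu$;
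\item[(ii)] it has a solution $v_k>u_k$ for all $k<k_\mu$ close to $k_\mu$;
\item[(iii)] if $p<1+2s/(d-\kappa)$, it has a solution $v_k>u_k$ for all $k\in(0,k_\mu)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $k_n\uparrow k_\mu$ and $u_n=u_{k_n}$. By monotone convergence, (P4) and Lemma~\ref{lm.deg}(c), assertions (i) and (ii) follow once a subsequence of $(u_n)$ is bounded in $L^p(D)$. Fix $\theta\in(1/p,1)$ with $1/\theta>d(p-1)/(2s)$, and $\epsilon>0$ with $1+3\epsilon<\theta p$. Constants below do not depend on $n$.

\medskip\noindent\textbf{Step 1. The eigenfunctions.}
Let $\phi_n>0$ be the principal eigenfunction of $T_{pu_n^{p-1}}$, normalized by $\int_D\phi_n=1$. It is a bounded potential. Lemmas~\ref{lm.deg}(a) and~\ref{lm.conc} give
\begin{equation}\label{e1}
R[u_n^{p-1}\phi_n^\theta]\le(\theta p)^{-1}\phi_n^\theta.
\end{equation}
Let $E\subset D$ have positive measure. The function $R^*\one_E$ is continuous and strictly positive, so $R^*\one_K\le C_ER^*\one_E$ on $K$. By the complete maximum principle this holds in $D$. Duality and $(H_\kappa)$ now show that $\inf_n\int_E\phi_n>0$. By (P2) we may assume that $(\phi_n)$ converges a.e. By Egorov's theorem the limit cannot vanish on a set of positive measure. Hence
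\[
\underline\phi:=\inf_n\phi_n>0\quad\text{a.e. in }D.
\]

\medskip\noindent\textbf{Step 2. Removing the measure.}
Write $\gamma_j=\gamma_{j,k_n}$. By convexity,
\[
\gamma_{j+1}-\gamma_j\le T_{p\gamma_j^{p-1}}(\gamma_j-\gamma_{j-1}).
\]
Since $\gamma_j\le\gamma_{j,k_\mu}\in L^p(D)$, Lemma~\ref{lm.lin}(a) gives $\gamma_{N+1}-\gamma_N\le C$. Put $\gamma=\gamma_{N+1}$ and $w_n=u_n-\gamma\ge0$. Then
\[
w_n=R[(w_n+\gamma)^p-\gamma^p+(\gamma^p-\gamma_N^p)],\qquad\gamma^p-\gamma_N^p\le C\gamma^{p-1}.
\]
We use the elementary inequality $(w+\gamma)^p-\gamma^p\le(1+\epsilon)w^p+C_\epsilon\gamma^{p-1}w$ and obtain
\begin{equation}\label{e2}
w_n\le R[(1+\epsilon)w_n^p+F(1+w_n)],\qquad F:=C\gamma_{N+1,k_\mu}^{p-1}\in L^{p'}(D).
\end{equation}

\medskip\noindent\textbf{Step 3. Comparison with $\phi_n^\theta$.}
Let $\eta\in(0,1)$ and $z_n=(w_n-\eta)^+$. Let $E=\{F\le M,\ \underline\phi\ge1/M\}$ and $F_M=F\one_{D\setminus E}$. By Step 1 and (P1), $\|RF_M\|_\infty\to0$ as $M\to\infty$. We have
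\[
(1+\epsilon)w_n^p\le(1+2\epsilon)z_n^p+C_\epsilon\eta^p,\qquad F(1+w_n)\le F_M(2+z_n)+\epsilon z_n^p+C_M\one_E.
\]
Choose first $\eta$ small and then $M$ large, so that
\[
C_\epsilon\eta^p\|R1\|_\infty+2\|RF_M\|_\infty\le\eta,\qquad\rho:=\frac{1+3\epsilon}{\theta p}+\frac{2\|RF_M\|_\infty}{1-\theta}<1.
\]
Put $W_n=(1+3\epsilon)u_n^{p-1}+F_M$. Then \eqref{e2} gives $z_n\le T_{W_n}z_n+C_MR\one_E$. By \eqref{e1} and Lemma~\ref{lm.conc},
\[
T_{W_n}\phi_n^\theta\le\rho\,\phi_n^\theta,\qquad R\one_E\le M^\theta R\phi_n^\theta\le C\phi_n^\theta.
\]
Thus $\spr(W_n)<1$ by Lemma~\ref{lm.lin}(c), and iteration gives $z_n\le C\phi_n^\theta/(1-\rho)$. Consequently
\[
u_n\le\gamma_{N+1,k_\mu}+1+C\phi_n^\theta.
\]
The right-hand side is bounded in $L^{1/\theta}(D)$. Lemma~\ref{lm.int} completes the proof of (i) and (ii).

\medskip\noindent\textbf{Step 4. Proof of (iii).}
Every solution $u$ is a potential, and $\int_Ku\le C$ by \eqref{t2}. Hence $\int_Du\,\delta^{-\kappa}\le C$, uniformly over all solutions. Multiply \eqref{t1} by $r^{2s-\kappa}$ and sum over a Whitney covering of $D$. This gives $\int_Du^p\delta^{2s-\kappa}\le C$. By H\"older's inequality the solutions are bounded in $L^q(D)$ for $q=1+(p-1)\kappa/(2s)$. The condition $q>d(p-1)/(2s)$ is exactly $p<1+2s/(d-\kappa)$. Apply Lemmas~\ref{lm.int} and~\ref{lm.deg}(d).
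\end{proof}

\section{A universal bound in thin domains}\label{s5}

In Sections~\ref{s5}--\ref{s7} we take $d\ge2$ and let $\mu$ be the Lebesgue measure. The problem becomes
\begin{equation}\label{Q}
u=R(u^p+k),\qquad0\le u\in L^p(D),
\end{equation}
and we allow $k=0$. Iterating $u=T_{u^{p-1}}u+kR1$ and using Lemma~\ref{lm.lin}(a), we see that every solution is bounded. We choose the version for which \eqref{Q} holds everywhere.

\subsection{The domains}

Write $x=(x_1,x')$, and let $B_r'$ be the centred ball of radius $r$ in $\R^{d-1}$. For $0<a\le1/40$ put
\[
\ell(x_1)=1-a^2x_1^2,\qquad D_a=\{x:|x'|<\ell(x_1)\}.
\]
This is a bounded convex domain, and $|\ell'|\le2a$ on it. The coordinates
\[
\xi=\int_0^{x_1}\frac{dr}{\ell(r)},\qquad z=\frac{x'}{\ell(x_1)}
\]
map $D_a$ onto $\R\times B_1'$, and $dx=\ell^d\,d\xi\,dz$.

We call $\Phi(\xi,z)=\phi(\xi)f(z)$ \emph{admissible} if $0\le f\in C_c^\infty(B_3')$ and $\phi>0$ is smooth with $|\phi^{(j)}|\le C\phi$ for $j\le3$. For $\gamma\in\R$, let $\Phi^{[\gamma]}(x)=\ell^{-\gamma}\Phi(\xi,z)$ if $|x_1|<1/a$, and $\Phi^{[\gamma]}(x)=0$ otherwise. By scaling, for $x\in D_a$,
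\begin{equation}\label{g1}
\ell^{\gamma+2s}L\Phi^{[\gamma]}(x)=L\Phi_x(0),\qquad
\Phi_x(y):=\ell_x(y_1)^{-\gamma}\,\Phi\Big(\xi+\int_0^{y_1}\frac{dr}{\ell_x(r)},\frac{z+y'}{\ell_x(y_1)}\Big).
\end{equation}
Here $\ell_x(y_1)=\ell(x_1+\ell(x_1)y_1)/\ell(x_1)=1-2a^2x_1y_1-a^2\ell(x_1)y_1^2$, and $\Phi_x=0$ where $\ell_x\le0$. Since $|a^2x_1|\le a$, we have, for each fixed $N$,
\begin{equation}\label{g2}
\begin{gathered}
\supp\Phi_x\subset\{|y'|\le4+|y_1|/2\},\\
\|\Phi_x-\Phi((\xi,z)+\cdot)\|_{C^2(\{|y_1|\le N\})}=o(1)\,\phi(\xi)\quad\text{as }a\to0.
\end{gathered}
\end{equation}
This is uniform in $x\in D_a$ and over all translates of $\phi$. We also note that
\begin{equation}\label{g3}
-L\Phi^{[\gamma]}\ge F\ge0\ \text{ in }D_a\quad\Longrightarrow\quad RF\le\Phi^{[\gamma]}\ \text{ in }D_a.
\end{equation}
Indeed, multiply $\Phi$ by a cut-off in $\xi$ equal to $1$ on $[-n-1,n+1]$. This does not decrease $-L\Phi^{[\gamma]}$ in $D_a\cap\{|\xi|<n\}$. Apply Dynkin's formula in that set and let $n\to\infty$.

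\subsection{The operators}

For the rest of this section, $s\le1/2$. Let $\Gamma$ be either $\Gamma_0=\{|y_1|<|y'|\}$ or $\R^d$. Let $Z=(Z^{(1)},Z')$ be the symmetric stable process with L\'evy density $\one_\Gamma(y)|y|^{-d-2s}$. For $\varepsilon\in[0,1]$ define
\[
X_t^\varepsilon=Y_t+\varepsilon Z_t\quad(s<1/2),\qquad X_t^\varepsilon=(-t+\varepsilon Z^{(1)}_t,Z_t')\quad(s=1/2).
\]
Here $Y$ is strictly stable and independent of $Z$, with L\'evy density $\one_{\{y_1<0\}}|y|^{-d-2s}$. Let $L_\varepsilon$ and $\nu_\varepsilon$ be the generator and the L\'evy measure of $X^\varepsilon$. They are invariant under orthogonal maps of $x'$. For $\varepsilon>0$ the pair $(L_\varepsilon,D_a)$ satisfies the standing assumptions, and $\nu_\varepsilon$ has a density $J_\varepsilon$.

\begin{lemma}\label{lm.op}
\begin{itemize}
\item[(a)] The operators $L_\varepsilon,L_\varepsilon^*:C_b^2\to L^\infty$ are uniformly bounded, and $L_\varepsilon\to L_0$ in operator norm as $\varepsilon\to0$.
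\item[(b)] There are $c_\pm(\varepsilon)\in[0,2]$ such that $J_\varepsilon(y)\asymp c_\pm(\varepsilon)|y_1|^{-d-2s}$ on $\{\pm y_1\ge|y'|\}$, uniformly in $\varepsilon$. If $\Gamma=\Gamma_0$, then $c_+=0$.
\item[(c)] The measure $\int_0^\infty e^{-t}\PP_0(X_t^\varepsilon\in\cdot)\,dt$ has a density $g^\varepsilon$, and $g^\varepsilon\to g^0$ in $L^1(\R^d)$.
\item[(d)] $X_t^0$ has the law of $(-\sigma_t,W_{\sigma_t'})$, where $\sigma_t,\sigma_t'>0$ and $W$ is a Brownian motion in $\R^{d-1}$ independent of $(\sigma_t,\sigma'_t)$. The measure $\int_0^\infty\PP(\sigma_t\in\cdot)\,dt$ is equivalent to the Lebesgue measure on $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s<1/2$. Then $J_\varepsilon=(\one_{\{y_1<0\}}+\varepsilon^{2s}\one_\Gamma)|y|^{-d-2s}$, which gives (a) and (b). Assertion (c) holds because $Y_t$ has a density. For (d), use
\[
|y|^{-d-2s}=c\int_0^\infty e^{-|y|^2/4r}r^{-d/2-s-1}\,dr.
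\]
It shows that we may take for $(\sigma,\sigma')$ the driftless subordinator with L\'evy measure $c'e^{-w^2/4r}r^{-3/2-s}\,dw\,dr$ on $(0,\infty)^2$. Its first component is $2s$-stable.

Let $s=1/2$. Then $(L_\varepsilon+\partial_1)f$ is the integral, against $\frac12\one_\Gamma|y|^{-d-1}dy$, of the second difference of $f$ with increment $(\varepsilon y_1,y')$. This differs from its value at $\varepsilon=0$ by at most $C\|f\|_{C^2}\min(|y|^2,\varepsilon|y|,1)$, which gives (a). Assertion (b) follows from
\[
J_\varepsilon(y)=\varepsilon^d(y_1^2+\varepsilon^2|y'|^2)^{-(d+1)/2}\one_\Gamma(y_1/\varepsilon,y').
\]
If $q$ is the continuous density of $Z_1$, then for $y_1<0$
\[
g^\varepsilon(y)=\int_{\{\varepsilon w<1\}}e^{-t}t^{1-d}q(w,y'/t)\frac{dw}{1-\varepsilon w},\qquad t=\frac{|y_1|}{1-\varepsilon w}.
\]
By Fatou's lemma $\liminf g^\varepsilon\ge g^0$. These are probability densities, so (c) follows. In (d), $\sigma_t=t$ and $\sigma'$ is a $1/2$-stable subordinator.
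\end{proof}

\subsection{The limit problem in a half-space}

We use moving planes in integral form, as in \cite{CLO}. Closely related monotonicity theorems for fractional parabolic equations are due to Chen and Wu \cite{CW} and Chen and Ma \cite{CM}. Let $x^h$ be the reflection of $x$ in $\{x_d=h\}$, and $v^h(x)=v(x^h)$.

\begin{proposition}\label{prop.mono}
Let $L=L_0$ and $H=\{x_d>0\}$. Let $v\ge0$ be bounded, vanish outside $H$, and satisfy $v=R_1^H(v+v^p)$ in $H$. Then $v\le v^h$ a.e.\ in $\{x_d<h\}$ for every $h>0$.
\end{proposition}

\begin{proof}
Put $\Sigma=\{x_d<h\}$, $S=\Sigma\cap H$, $w=v-v^h$ and $F=v^p-(v^h)^p$. By Lemma~\ref{lm.op}(d), for $x\in S$,
\[
\bar P_t(x,dy)=\PP_x(X_t^0\in dy)-\PP_{x^h}(X_t^0\in dy)
\]
is a positive measure on $\Sigma$. Moreover, $\bar G(x,\cdot)=\int_0^\infty\bar P_t(x,\cdot)\,dt$ charges every non-null subset of $\Sigma\cap\{y_1<x_1\}$. The last coordinate of $X^0$ is symmetric stable, and the derivative of its density is $O(t^{-1/s})$. Hence
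\begin{equation}\label{m1}
\lim_{t\to\infty}\bar P_t(x,\Sigma)=0,\qquad\bar P_t(x,S)\le\min(1,Ch^2t^{-1/s}),\qquad x\in S.
\end{equation}

\medskip\noindent\textbf{Step 1. A reflection inequality.}
For $\alpha>0$ the resolvent identity gives $v=R_\alpha^Hf$ with $f=\alpha v+v^p$. Let $g_\alpha$ be the $\alpha$-resolvent density of $X^0$, chosen non-increasing in $|y'|$. By duality and the strong Markov property of the dual process,
\[
v(x)=\int g_\alpha(y-x)f(y)\,dy-\int g_\alpha(y-x)\,e(dy)\quad\text{a.e.},
\]
where $e=\int_Hf(y)\,\E_y^*[e^{-\alpha\tau_H};X_{\tau_H}\in\cdot]\,dy$ is a positive measure on $H^c$. For $x\in S$ and $y\in H^c$ we have $g_\alpha(y-x)\ge g_\alpha(y-x^h)$. Therefore $w\le\int_0^\infty e^{-\alpha t}\bar P_t(\alpha w+F)\,dt$ a.e.\ in $S$. Note that $F^+=0$ on $\Sigma\setminus S$. Letting $\alpha\to0$ and using \eqref{m1}, we get
\begin{equation}\label{m2}
w+\bar GF^-\le\bar GF^+\quad\text{a.e. in }S.
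\end{equation}
Since $F^+\le pv^{p-1}w^+$, it follows that $w\le0$ a.e.\ in $\Sigma$ whenever
\[
\Theta_h:=\sup_S\bar G\big[pv^{p-1}\one_{\{w>0\}}\big]<1.
\]
By \eqref{m1}, $\Theta_h\le Ch^{2s}$. So the assertion holds for small $h$.

\medskip\noindent\textbf{Step 2. Strict inequality.}
We claim that if $w\le0$ a.e.\ in $\Sigma$, then $w<0$ a.e.\ in $S\cap\{v>0\}$. Let $x\in S$ satisfy \eqref{m2} and $w(x)=0$. Then $F=0$ a.e.\ in $\Sigma\cap\{y_1<x_1\}$. Hence $v=0$ a.e.\ in $O=\{y_1<x_1,\ y_d>2h\}$. Test $-L_0v=v^p$ with non-negative functions in $C_c^\infty(O)$ increasing to $\one_O$. This gives $\int v(y)\nu_0(y-O)\,dy=0$. Since $\nu_0(y-O)>0$ for $y_1<x_1$, we find $v=0$ a.e.\ in $\{y_1<x_1\}$. The first coordinate of $X^0$ is strictly decreasing, so $v(x)=R_1^H(v+v^p)(x)=0$.

\medskip\noindent\textbf{Step 3. Continuation.}
Suppose that the assertion fails, and let $h_0>0$ be the infimum of the values of $h$ for which it does. By continuity it holds at $h_0$. There are $h_n\to h_0$ with $\Theta_{h_n}\ge1$. Choose points $x_n$ at which the function defining $\Theta_{h_n}$ is at least $1/2$. Translate parallel to $\partial H$ so that $x_n$ lies on the $x_d$-axis, and call the translated solutions $v_n$.

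Along a subsequence, $v_n+v_n^p$ converges weakly-$*$ in $L^\infty$. The kernel $R_1^H$ is absolutely continuous, so $v_n$ converges pointwise to a solution $\bar v$ of the same equation. It satisfies $\bar v\le\bar v^{h_0}$ a.e.\ in $\{x_d<h_0\}$. By Step 2 applied to $\bar v$, the uniformly bounded functions $v_n^{p-1}\one_{\{v_n>v_n^{h_n},\,y_d<h_n\}}$ tend to zero locally in measure. Now split $\bar G(x_n,\cdot)$ at time $T$. The part $t\le T$ is dominated by $e^Tg^0(\cdot-x_n)$, so its contribution tends to zero. The part $t>T$ contributes at most $CT^{1-1/s}$ by \eqref{m1}. For large $T$ this contradicts the choice of $x_n$.
\end{proof}

\subsection{The bound}

\begin{proposition}\label{prop.univ}
Let $s\le1/2$ and $1<p<d_s$. There are $a_0,C_0>0$ such that, for $a,\varepsilon\in(0,a_0]$ and $k\ge0$, every solution of \eqref{Q} for $(L_\varepsilon,D_a)$ satisfies $u\le C_0\ell^{-m}$.
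\end{proposition}

\begin{proof}
Otherwise there are $a_n,\varepsilon_n\to0$ and solutions $u_n$, with parameters $k_n$, such that the finite numbers $A_n=\sup\ell^mu_n$ tend to infinity. By \eqref{t2}, $(k_n)$ is bounded. Choose $x_n$ with $\ell_n^mu_n(x_n)\ge A_n/2$, where $\ell_n=\ell(x_{n,1})$. Put
\[
r_n=u_n(x_n)^{-1/m},\qquad v_n(y)=r_n^mu_n(x_n+r_ny),\qquad N_n=\ell_n/r_n.
\]
Then $N_n\to\infty$, $r_n\to0$ and $v_n(0)=1$. Moreover $v_n\le2^{m+1}$ on $\{|y_1|\le10N_n\}$. Let
\[
Q_n=\{y:x_n+r_ny\in D_{a_n},\ |y_1|<N_n\},\qquad f_n=(v_n+v_n^p+k_nr_n^{mp})\one_{Q_n}.
\]
Write $X^n=X^{\varepsilon_n}$, and let $\tau_n$ be its exit time from $Q_n$. By the resolvent identity and the strong Markov property,
\begin{equation}\label{b1}
v_n(y)=R_1^{Q_n}f_n(y)+\E_y\big[e^{-\tau_n}v_n(X^n_{\tau_n})\big],\qquad y\in Q_n.
\end{equation}

\medskip\noindent\textbf{Step 1. The last term in \eqref{b1} tends to zero.}
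Let $E_n=\{w\in D_{a_n}:|w_1-x_{n,1}|>10\ell_n\}$. If $w\in E_n$, $x\in D_{a_n}$ and $|x_1-x_{n,1}|\le\ell_n$, then $|w'-x'|\le|w_1-x_1|$. By Lemma~\ref{lm.op}(b), the values $J_{\varepsilon_n}(w-x)$ for different such $x$ are comparable. Apply \eqref{t2} to the ball with centre $(x_{n,1},0)$ and radius $\ell_n/4$. For all such $x$ we get
\[
\int_{E_n}u_n(w)J_{\varepsilon_n}(w-x)\,dw\le C\ell_n^{-mp}.
\]
By scaling and the Ikeda--Watanabe formula \cite{IW}, exits into $\{|y_1|>10N_n\}$ contribute at most $CN_n^{-mp}$. At any other exit point, either $v_n=0$, or $v_n\le2^{m+1}$ and the process has left $\{|y_1|<N_n\}$. The exit time from this slab tends to infinity, and the claim follows.

\medskip\noindent\textbf{Step 2. Passage to the limit.}
After an orthogonal change of $x'$, we may assume that $x_n'$ is a non-positive multiple of the last basis vector. We may also assume that $(\ell_n-|x_n'|)/r_n\to h\in[0,\infty]$. Let $H=\{y_d>-h\}$. Since $a_n\to0$, each compact subset of $H$ is eventually contained in $Q_n$, and each compact subset of $\R^d\setminus\overline H$ is eventually disjoint from $Q_n$. By construction $X^n\to X^0$ a.s., locally uniformly in time.

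The last coordinate of $X^0$ is symmetric stable. Started at zero, it enters $(-\infty,0)$ immediately. Its ladder height processes are $s$-stable subordinators, which cross any given level by a jump \cite[Chapters III and VIII]{Ber}. So if $h<\infty$ and $X^0$ starts in $H$, it a.s.\ stays at a positive distance from $\partial H$ before $\tau_H<\infty$, and then lands outside $\overline H$.

If $h=0$, then $\tau_n\to0$ for the starting point $0$, and \eqref{b1} gives $v_n(0)\to0$, which is false. Thus $h>0$. For a starting point $y\in H$, a.s.\ $\tau_n=\tau_H$ for large $n$ if $h<\infty$, and $\tau_n\to\infty$ if $h=\infty$. Pass to a subsequence with $f_n\to f$ weakly-$*$ in $L^\infty$. By Lemma~\ref{lm.op}(c), the functions $U_n=\int g^{\varepsilon_n}(w)f_n(\cdot+w)\,dw$ converge boundedly and locally uniformly to $\int g^0(w)f(\cdot+w)\,dw$. Hence
\[
R_1^{Q_n}f_n(y)=U_n(y)-\E_y\big[e^{-\tau_n}U_n(X^n_{\tau_n})\big]\longrightarrow R_1^Hf(y)=:v(y),\qquad y\in H.
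\]
So $v_n\to v$ pointwise in $H$, $v(0)=1$, and $v=R_1^H(v+v^p)$ for the operator $L_0$.

\medskip\noindent\textbf{Step 3. Conclusion.}
Estimate \eqref{t2} is scale invariant. Hence $\int_{B(y,r)}v^p\le Cr^{d-mp}$ whenever $\overline{B(y,2r)}\subset H$. Recall that $mp>d$. If $H=\R^d$, this gives $v=0$ a.e. If $H$ is a half-space, the integral of $v^p$ over a ball of fixed radius tends to zero as the ball moves away from $\partial H$. Proposition~\ref{prop.mono} then gives $v=0$ a.e.\ as well. In both cases $v(0)=R_1^H(v+v^p)(0)=0$, a contradiction.
\end{proof}

\section{Non-existence of the critical solution}\label{s6}

We first construct barriers for $s\le1/2$. Put $c_0=\frac12\nu_0(\{|y'|>4\})>0$. Let $\mathcal D\phi=\phi'$ if $s=1/2$, and
\[
\mathcal D\phi(\xi)=\int_{\{y_1<0,\ |y|<1\}}\frac{\phi(\xi)-\phi(\xi+y_1)}{|y|^{d+2s}}\,dy\qquad\text{if }s<1/2.
\]

\begin{lemma}\label{lm.bar}
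Let $s\le1/2$, and let $\phi>0$ be smooth and non-decreasing, with $|\phi^{(j)}|\le C\phi$ for $j\le3$. Assume one of the following:
\begin{itemize}
\item[(i)] $\Gamma=\Gamma_0$ and $\gamma=0$;
\item[(ii)] $0\le\gamma<d$ and $\sup\phi\le C\inf\phi$.
\end{itemize}
Then, for all sufficiently small $a,\varepsilon>0$ and all $\xi_0\in\R$, the Green operator of $(L_\varepsilon,D_a)$ satisfies
\[
R\big[\ell^{-\gamma-2s}(c_0\phi+\mathcal D\phi)(\xi-\xi_0)\big]\le\ell^{-\gamma}\phi(\xi-\xi_0).
\]
\end{lemma}

\begin{proof}
All estimates will be uniform over translates of $\phi$, so we take $\xi_0=0$. Let $\Phi=\phi(\xi)\chi(z)$, where $\chi\in C_c^\infty(B_3')$, $0\le\chi\le1$ and $\chi=1$ on $B_2'$. Let $N\ge8$, and let $\zeta(y_1)$ be a cut-off equal to $1$ on $[-N,N]$.

By \eqref{g2}, $(1-\zeta)\Phi_x$ is supported in $\{|y_1|\ge\max(N,|y'|)\}$, where Lemma~\ref{lm.op}(b) applies. We claim that
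\begin{equation}\label{far}
L_\varepsilon[(1-\zeta)\Phi_x](0)=\int(1-\zeta)\Phi_xJ_\varepsilon\,dy\le C(N^{-2s}+a^{d+2s-1})\,\phi(\xi).
\end{equation}
In case (i) only $y_1<0$ contributes, and there $\Phi_x\le\phi(\xi)$. In case (ii) we have $\Phi_x\le C\phi(\xi)$ where $\ell_x\ge1/2$. Where $0<\ell_x<1/2$, we have $|y_1|\ge1/(4a)$ and $|\ell_x'|\ge a$. Integrating first in $y'$, we bound the contribution of that set by
\[
C\phi(\xi)\,a^{d+2s}\int_{\{0<\ell_x<1/2\}}\ell_x^{d-1-\gamma}\,dy_1\le C\phi(\xi)\,a^{d+2s-1},
\]
because $\gamma<d$. This proves \eqref{far}.

The function $\bar\Phi(y)=\zeta(y_1)\phi(\xi+y_1)\chi(z+y')$ equals $\phi(\xi+y_1)$ for $|y|<1$. It is at most $\phi(\xi)$ for $y_1\le0$, and it vanishes for $|y'|>4$. Hence $-L_0\bar\Phi(0)\ge(2c_0\phi+\mathcal D\phi)(\xi)$. For fixed $N$, \eqref{g2} and Lemma~\ref{lm.op}(a) give
\[
L_\varepsilon[\zeta\Phi_x](0)=L_0\bar\Phi(0)+o(1)\phi(\xi)\qquad\text{as }a,\varepsilon\to0.
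\]
Choose $N$ large and then $a,\varepsilon$ small. We obtain $-L_\varepsilon\Phi_x(0)\ge(c_0\phi+\mathcal D\phi)(\xi)$, and \eqref{g1} and \eqref{g3} complete the proof.
\end{proof}

\begin{theorem}\label{th.neg}
Let $d\ge2$ and $s\in(0,1)$. There is $p_0\in(1,d_s]$, equal to $d_s$ if $s\le1/2$, with the following property. For every $p\in(1,p_0)$ there are an operator $L$ and a bounded convex domain $D$, satisfying the standing assumptions, such that \eqref{P} with $\mu$ the Lebesgue measure has exactly one solution for each $k\in(0,k_\mu)$ and no solution for $k\ge k_\mu$.
\end{theorem}

\begin{proof}
We take $D=D_a$. By Lemma~\ref{lm.deg}(b) and (P4), it suffices to arrange that $\spr(pu^{p-1})<1$ for every solution $u$.

\medskip\noindent\textbf{Step 1. The case $s\le1/2$.}
Let $\Gamma=\Gamma_0$ and $\phi(\xi)=e^{\Lambda\xi}$. For $\Lambda\ge1$ we have $\mathcal D\phi\ge c\Lambda^{2s}\phi$. Fix $\Lambda$ with $c\Lambda^{2s}\ge2pC_0^{p-1}$, and take $L=L_\varepsilon$ with $a,\varepsilon$ small. By Proposition~\ref{prop.univ}, $pu^{p-1}\le pC_0^{p-1}\ell^{-2s}$. Lemma~\ref{lm.bar} gives $R[pu^{p-1}e^{\Lambda\xi}]\le\frac12e^{\Lambda\xi}$, and Lemma~\ref{lm.lin}(c) applies.

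\medskip\noindent\textbf{Step 2. The operator for $s>1/2$.}
Let $n(dw)=|w|^{1-d-2s}dw$ on $\R^{d-1}$, let $\hat w=(|w|,w)$, and define
\[
Lf(x)=\int\big(f(x+\hat w)-f(x)-\hat w\cdot\nabla f(x)\big)\,n(dw).
\]
This operator is strictly $2s$-stable and non-degenerate. Its jumps satisfy $|y_1|=|y'|$. So, by \eqref{g2}, only the slab $|y_1|\le8$ enters $L\Phi_x(0)$. For admissible $\Phi$ and fixed $\gamma$ we therefore have
\begin{equation}\label{c1}
\ell^{\gamma+2s}L\Phi^{[\gamma]}=L\Phi(\xi,z)+o(1)\phi(\xi)\quad\text{in }D_a,\text{ as }a\to0,
\end{equation}
uniformly over translates of $\phi$. The same holds for $L^*$.

For $f\in C_c^\infty(\R^{d-1})$ we have $L(e^{\Lambda x_1}f)=e^{\Lambda x_1}A_\Lambda f$. Here $A_0$ is a positive multiple of $-(-\Delta)^s$ in $\R^{d-1}$, and
\[
A_\Lambda f=A_0f+\Lambda\int|w|\big(f(\cdot+w)-f\big)\,n(dw)+\int\big(e^{\Lambda|w|}-1-\Lambda|w|\big)f(\cdot+w)\,n(dw).
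\]
These operators are symmetric. Let $\lambda_0$ be the lowest Dirichlet eigenvalue of $-A_0$ in $B_1'$, and $\lambda_2$ that of $-A_\Lambda$ in $B_\rho'$, where $0<\Lambda\le1<\rho\le2$. In the quadratic form of $-A_\Lambda$, the second term contributes at least $\Lambda\|f\|_2^2\int_{|w|>4}|w|\,n(dw)$, and the third at least $-C\Lambda^2\|f\|_2^2$. Hence
\[
\lambda_2\ge\rho^{-2s}\lambda_0+c\Lambda-C\Lambda^2.
\]
Fix $\Lambda$ small, then $\rho$ close to $1$, and then $\lambda_1$, so that $\rho^{2s}\lambda_0<\lambda_1<\lambda_2$.

The quadratic form does not increase under $f\mapsto|f|$, so $\lambda_2$ has a non-negative eigenfunction. Mollifying it gives a non-zero $0\le f_2\in C_c^\infty(B_3')$ with $-A_\Lambda f_2=\lambda_2f_2$ on $\overline{B_1'}$. Since $A_\Lambda f_2>0$ at every zero of $f_2$, we have $f_2>0$ on $\overline{B_1'}$. Put $\omega=e^{\Lambda\xi}f_2(z)$. By \eqref{c1} and \eqref{g3},
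\begin{equation}\label{c2}
(\lambda_2-o(1))\,R[\ell^{-2s}\omega]\le\omega\qquad\text{as }a\to0.
\end{equation}

\medskip\noindent\textbf{Step 3. An integral estimate.}
In this step and the next, $C$ and $c$ do not depend on $p$, while $a$ is small depending on $p$. The principal eigenfunction of $-A_0$ in $B'_{1/\rho}$, extended by zero, is a subsolution in all of $\R^{d-1}$. Mollifying it gives a non-zero $0\le f_1\in C_c^\infty(B_1')$ with $-A_0f_1\le\rho^{2s}\lambda_0f_1$. Then $A_0f_1+\lambda_1f_1$ is strictly positive, also at the zeros of $f_1$. So it is at least $3c$ on $B_1'$.

Let $\phi(\xi)=\sech(\beta(\xi-\xi_0))$ and $\Psi=\phi f_1$. On $\R\times B_1'$ we have $L^*\Psi=\phi\,(A_0f_1+O(\beta))$. Fix $\beta$ so small that $L^*\Psi+\lambda_1\Psi\ge2c\phi$ there.

Let $u$ be a solution and $U=\ell^mu$. We use $\Psi^{[d-mp]}$ as a test function in (P3). This is justified by a cut-off in $\xi$ and dominated convergence, because $U$ is bounded and $\phi$ is integrable. By \eqref{c1} for $L^*$,
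\[
\int\big(U^p\Psi+k\ell^{mp}\Psi+cU\phi\big)\,d\xi\,dz\le\lambda_1\int U\Psi\,d\xi\,dz.
\]
Now $\lambda_1U-U^p\le\lambda_1^{p'}$, and $\ell^{mp}\ge1/2$ for $|\xi|\le1$. Consequently
\begin{equation}\label{c3}
k+\sup_{\xi_0}\int_{\{|\xi-\xi_0|<2\}}U\,d\xi\,dz\le C\lambda_1^{p'}.
\end{equation}

\medskip\noindent\textbf{Step 4. A pointwise estimate.}
Let $M=\sup U$. Fix $x\in D_a$ and $\theta\in(0,1]$, put $l=\ell(x_1)$, and let $T=(\theta l^{2s})\wedge\tau_{D_a\cap B(x,l)}$. Then
\[
u(x)=\E_xu(X_T)+\E_x\int_0^T(u^p+k)(X_t)\,dt.
\]
The density of $X_{\theta l^{2s}}$ is at most $C\theta^{-d/2s}l^{-d}$, and $\PP_x(\tau_{B(x,l)}\le\theta l^{2s})\le C\theta$. If $X_T\in D_a$, then $|X_T-x|\le Cl$, because the jumps satisfy $|y_1|=|y'|$. For small $a$, the function $\ell^{mp}$ varies by a factor of at most $2$ on $B(x,Cl)$. Using \eqref{c3} and taking the supremum over $x$, we get
\[
M\le C\theta^{-d/2s}\lambda_1^{p'}+C\theta(1+M^{p-1})M.
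\]
Choose $\theta=[2C(1+M^{p-1})]^{-1}$ and raise the result to the power $p-1$. This gives
\[
M^{p-1}\le C^{p-1}\lambda_1^p\,(1+M^{p-1})^{d(p-1)/(2s)}.
\]
As $p\downarrow1$, this inequality first shows that $M^{p-1}$ stays bounded, and then that $M^{p-1}\le\lambda_1+o(1)$. So there is $p_0>1$ such that, for $p<p_0$ and small $a$, every solution satisfies $pu^{p-1}\le\frac12(\lambda_1+\lambda_2)\ell^{-2s}$. By \eqref{c2} and Lemma~\ref{lm.lin}(c), $\spr(pu^{p-1})<1$.
\end{proof}

\section{The critical exponent for multiplicity}\label{s7}

When $\supp\nu=\R^d$, Theorem~\ref{th.pos} rules out the behaviour just described. The second solution may still disappear for small $k$. We show this by sliding a barrier along the domain, in the manner of \cite{BN}.

\begin{theorem}\label{th.sharp}
Let $d\ge2$, $s\le1/2$ and $1+2s/d<p<d_s$. There are an operator $L$ with $\nu(dy)\asymp|y|^{-d-2s}dy$ and a bounded convex domain $D$ such that \eqref{P}, with $\mu$ the Lebesgue measure, has exactly one solution for all small $k>0$. For $k=0$ the only solution is zero. If $s=1/2$, one can take $L=-(-\Delta)^{1/2}+b\cdot\nabla$ with $b\in\R^d$.
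\end{theorem}

\begin{proof}
Let $\Gamma=\R^d$. The condition $p>1+2s/d$ means $m<d$, so Lemma~\ref{lm.bar}(ii) is available with $\gamma=m$. Choose $\eta>0$ with $p(2\eta)^{p-1}\le c_0/4$, and $M\ge\max(C_0,4C_0^p/c_0,2\eta)$. Put
\[
\phi(\xi)=\eta+\frac{2M}{1+e^{-\Lambda\xi}}.
\]
For large $\Lambda$ we have
\begin{equation}\label{sl}
\tfrac12c_0\phi+\mathcal D\phi\ge2\min(\phi,C_0)^p\quad\text{on }\R.
\end{equation}
Indeed, the first term suffices where $\phi\le2\eta$ or $\phi\ge M$. Elsewhere $\Lambda\xi$ lies in a fixed compact interval, and there $\mathcal D\phi\ge c\Lambda^{2s}$.

Fix such a $\Lambda$. Take $L=L_\varepsilon$ and $D=D_a$ with $a,\varepsilon$ so small that Proposition~\ref{prop.univ} and Lemma~\ref{lm.bar} apply. Put $\omega_t=\ell^{-m}\phi(\xi-t)$ for $t\in\R$. Let $u$ solve \eqref{Q} with $0\le k\le c_0\eta/4$. Since $\ell\le1$, inequality \eqref{sl} and Lemma~\ref{lm.bar} give
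\[
R\big[\min(\omega_t,C_0\ell^{-m})^p+k\big]\le\tfrac12\omega_t.
\]
We know that $u\le C_0\ell^{-m}$, and $\phi'\le\Lambda\phi$. Therefore
\[
u\le\omega_t\quad\Longrightarrow\quad u\le\tfrac12\omega_t\le\omega_{t+(\log2)/\Lambda}.
\]
The inequality $u\le\omega_t$ holds for $t$ sufficiently negative. Indeed, on $\{\xi\ge t\}$ we have $\phi(\xi-t)\ge C_0$. On $\{\xi<t\}$ we have $\ell^mu\le\eta$, because $u$ is bounded and $\ell\to0$ as $\xi\to-\infty$. By induction we may let $t\to\infty$, and we obtain $u\le\eta\ell^{-m}$.

Thus $pu^{p-1}\le\frac14c_0\ell^{-2s}$, and Lemma~\ref{lm.bar} gives $R[pu^{p-1}\omega_0]\le\frac14\omega_0$. Hence $\spr(pu^{p-1})\le1/4$. For $k>0$, Lemma~\ref{lm.deg}(b) shows that $u=u_k$. For $k=0$, the equation $u=T_{u^{p-1}}u$ forces $u=0$.

If $s=1/2$, the map $x\mapsto(x_1/\varepsilon,x')$ turns $X^\varepsilon$ into an isotropic Cauchy process with drift. It preserves \eqref{Q} and convexity. A dilation normalizes the coefficient of $(-\Delta)^{1/2}$.
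\end{proof}

\begin{corollary}\label{cor.sharp}
Let $d\ge2$, $s\le1/2$ and $1<p<d_s$. Then {\rm(M)} holds for all $L$ with $\supp\nu=\R^d$, all bounded Lipschitz domains and all $\mu$ if and only if $p\le1+2s/d$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{th.pos}(iii) and Proposition~\ref{prop.crit}(b). Necessity follows from Theorem~\ref{th.sharp}.
\end{proof}

\appendix
\section{Integrability of Green potentials}

The function $e\mapsto\PP_0(e\cdot X_1>0)$ is continuous on the unit sphere, since $X_1$ has a density. It is positive, since the Green function of $\R^d$ is. Hence its minimum $\varrho$ is positive.

\begin{proposition}\label{prop.crit}
\begin{itemize}
\item[(a)] If $\nu(x-D)>0$ for all $x\in\partial D$, then $(H_0)$ holds. In particular, $(H_0)$ holds in every $D$ if $\supp\nu=\R^d$, and hence always if $d=1$.
\item[(b)] If $D$ is Lipschitz and $\supp\nu=\R^d$, then $(H_\kappa)$ holds for some $\kappa>0$.
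\item[(c)] If $D$ is $C^1$, then $(H_\kappa)$ holds for all $\kappa\in[0,2s\varrho)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v$ be a potential. By (P3), $\int vL^*\eta\le0$ for $0\le\eta\in C_c^2(D)$.

(a) The sets $\{x:\nu(x-\{\delta>1/n\})>1/n\}$ are open and increasing, and they cover $\overline D$. So one of them contains $\overline D$. For this $n$, take $0\le\eta\in C_c^\infty(D)$ equal to $1$ on $\{\delta>1/n\}$, and let $K=\supp\eta$. Then $L^*\eta\ge1/n-C\one_K$ in $D$, which gives $(H_0)$.

(b) By the interior cone property there are $N,r_0$ such that, whenever $0<\delta(x)\le r\le r_0$, we have $B(x+Nre,r)\subset\{\delta>2r\}$ for some unit vector $e$. By scaling and full support, $\nu(x-\{\delta>2r\})\ge cr^{-2s}$. Let $\eta_r$ be the mollification of $\one_{\{\delta>3r/2\}}$ at scale $r/4$. Then $L^*\eta_r\ge cr^{-2s}$ on $\{0<\delta\le r\}$, and $L^*\eta_r\ge-C\delta^{-2s}$ on $\{\delta>r\}$. Hence
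\[
\int_{\{\delta\le r\}}v\le Cr^{2s}\int_{\{\delta>r\}}v\,\delta^{-2s}.
\]
Let $0<\kappa\le s$, and integrate against $r^{-1-\kappa}dr$ over $(r_1,r_0)$. With $\delta_1=\max(\delta,r_1)$ we get
\[
\frac1\kappa\int_Dv\,(\delta_1^{-\kappa}-r_0^{-\kappa})\le\frac Cs\int_Dv\,\delta_1^{-\kappa}.
\]
For small $\kappa$ the right-hand side can be absorbed. Let $r_1\to0$ and apply (a).

(c) We may assume $\kappa>0$. Put $\beta=2s-\kappa$. We first note that
\begin{equation}\label{a1}
L^*\big[(1+e\cdot y)_+^\beta\big](0)>0\qquad\text{for every }e\ne0;
\end{equation}
compare the boundary exponents in \cite{DRSV}. Indeed, put $\beta_+=2s\,\PP_0(e\cdot X_1<0)$ and $\beta_-=2s-\beta_+$. The process $-e\cdot X$ has characteristic exponent $c(-iw)^{\beta_+}(iw)^{\beta_-}$, with $\beta_\pm\in(0,1]$ \cite[Chapter VIII]{Ber}. So its generator is the Riemann--Liouville derivative of order $\beta_-$, followed by the generator of a $\beta_+$-stable subordinator. The first operator maps $t_+^\beta$ to a positive multiple of $t_+^{\beta-\beta_-}$. Since $0<\beta-\beta_-<\beta_+$, the second maps this increasing function to one that is finite and positive on $(0,\infty)$. This proves \eqref{a1}.

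Let $\rho$ be a regularized signed distance \cite[Section 2]{Lie}. It is Lipschitz and belongs to $C^1(\R^d)\cap C^2(D)$. Moreover $\rho\asymp\delta$ in $D$, $\rho\le0$ outside $D$, and $\delta|\nabla^2\rho|\to0$ at $\partial D$. If $D\ni x_n\to x\in\partial D$ and $r_n=\rho(x_n)$, then
\[
r_n^{-1}\rho(x_n+r_ny)\to1+\nabla\rho(x)\cdot y
\]
locally uniformly, and in $C^2$ near $y=0$. These functions are bounded by $C(1+|y|)$, and $\nabla\rho(x)\ne0$. By scaling and \eqref{a1}, the function $\eta=\rho_+^\beta$ therefore satisfies $L^*\eta\ge c\delta^{-\kappa}-C\one_K$ in $D$, for some compact $K\subset D$. Dynkin's formula in $V_n=\{\delta>1/n\}$ gives
\[
cR_0^{*,V_n}\delta^{-\kappa}\le CR^*\one_K+\sup_{V_n^c}\eta.
\]
Letting $n\to\infty$, we get $R^*\delta^{-\kappa}\le CR^*\one_K$. By duality this is $(H_\kappa)$.
\end{proof}

\end{document}
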